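\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Bounding Deviations from the Newton Law beyond the Planets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planets probe the attraction of the Sun only at the distances which they visit.
Extrapolations to larger distances rely on a prescribed form of the deviation
from Newton law, usually a single Yukawa term. We derive bounds valid for any
superposition of such terms, whatever their number, ranges and strengths. They
depend only on the number $n$ of sign changes in the spectrum. At first order
we find the optimal bound, and show that $N$ precession tests give none when
$n\geq N$. A slightly weaker bound holds without any perturbative expansion.
With published precessions, it limits the anomalous acceleration between Saturn
and 70~AU to $5\times10^{-15}$, $2\times10^{-13}$ and
$3\times10^{-11}\,{\rm m\,s^{-2}}$ for $n=0$, 1 and 2.
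\end{abstract}
\maketitle

\section{Introduction}

The inverse square law is verified with a high accuracy from the orbit of
Mercury to that of Saturn, where radio ranging is
available.\cite{Talmadge88,Fienga24} Farther out, direct tests are poorer by
several orders of magnitude. What is known of the force in this region comes
mostly from an extrapolation of planetary data.

Reynaud and Jaekel\cite{Reynaud05} performed this extrapolation for one Yukawa
term with a range larger than 70 astronomical units (AU). They obtained the
bound $3\times10^{-13}\,{\rm m\,s^{-2}}$ on the anomalous acceleration, which
ruled out such a term as the origin of the Pioneer anomaly.\cite{Anderson02}
Later studies have used better data, for Yukawa terms as well as power
laws.\cite{Sereno06,Adkins07,Will18,Bernus19} The tightest figure known to us
comes from a Bayesian fit of the graviton mass in the INPOP21a
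ephemeris,\cite{Mariani23} and corresponds to about
$4\times10^{-17}\,{\rm m\,s^{-2}}$. In each case, the shape of the deviation is
fixed in advance up to one or two parameters.

Field theories generally produce a spectrum of Yukawa terms. Banks and
McCullough have emphasized the use of this spectrum as a general description of
fifth forces.\cite{Banks21} It may be discrete or continuous, and it takes both
signs when vector fields or ghosts are present.\cite{Stelle78} The usual
exclusion diagrams cannot then be applied term by term, since different terms
may cancel on the planetary orbits and fail to cancel farther out.

In the following, we determine how large a force can be hidden in this manner.
After defining the quantity to be bounded, we classify spectra by their number
of sign changes. We prove that the worst case in each class is the limit where
all ranges become infinite, in which the anomaly is a polynomial. We then relate
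this result to perihelion precessions, for any eccentricity and any strength of
the perturbation. The proof adapts a comparison technique from approximation
theory.\cite{Smith78,Borwein95,Erdelyi16} To our knowledge, the resulting bounds
on gravity and their optimality are new.

\section{Anomalous Acceleration}

We consider a static central potential $c^{2}\Phi(r)$ acting in the same manner
on all bodies, with the radial acceleration $A=-c^{2}\,d\Phi/dr$. An anomaly
$\delta A$ is defined only after the mass of the Sun has been calibrated. Doing
so at a reference distance $r_{0}$, we write
\begin{equation}
A(r)=-\frac{GM}{r^{2}}+\delta A(r)\qquad,\qquad GM\equiv-r_{0}^{2}A(r_{0}).
\end{equation}
Another calibration adds to $\delta A$ a term in $1/r^{2}$. This ambiguity
disappears from the function
\begin{equation}
g(r)\equiv\frac{1}{2r}\frac{d}{dr}\left(r^{2}A\right)\qquad,\qquad
\delta A(r)=\frac{2}{r^{2}}\int_{r_{0}}^{r}s\,g(s)\,ds. \label{defg}
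\end{equation}
It vanishes for the Newton law, and it equals $\delta A$ on any interval where
$\delta A$ is constant. We will bound $g$ first and deduce $\delta A$ from it.

The Pioneer anomaly would correspond to
$g\simeq-8\times10^{-10}\,{\rm m\,s^{-2}}$ between 20 and 70~AU. It is
incompatible with the motion of the outer planets\cite{Iorio06} and is now
attributed to thermal recoil,\cite{Turyshev12} so that we use it only as a
benchmark. Direct tests with trans-Neptunian objects have a sensitivity of the
order of $10^{-10}\,{\rm m\,s^{-2}}$.\cite{Wallin07} The formal uncertainty on
the precession of Uranus corresponds to $5\times10^{-13}\,{\rm m\,s^{-2}}$ at
19~AU, but the actual one is thought to be at least ten times
larger.\cite{Iorio26} Closer to the Sun, the force has just been reconstructed
between Mars and Jupiter from Gaia astrometry of
asteroids.\cite{Perivolaropoulos26}

\section{Spectral Modification of Newton Law}

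A general superposition of Yukawa terms, with inverse ranges $\mu=1/\lambda$, is
described by a real measure $\Gamma$
\begin{equation}
\Phi(r)=-\frac{M}{rc^{2}}\left(G_{\infty}+\int e^{-\mu r}\,d\Gamma(\mu)\right).
\end{equation}
The integral is supposed to converge absolutely for $r>0$. A single term of
amplitude $\alpha$ is a weight $G\alpha$ located at $\mu=1/\lambda$. The finite
size of a spherical Sun multiplies each weight by a positive factor, which we
include in $\Gamma$. The function (\ref{defg}) is then a Laplace transform
\begin{equation}
g(r)=\frac{M}{2}\int\mu^{2}e^{-\mu r}\,d\Gamma(\mu). \label{Laplace}
\end{equation}

Consider first the finite sums
\begin{equation}
g(r)=\sum_{j}c_{j}e^{-\mu_{j}r}\qquad,\qquad0<\mu_{1}<\mu_{2}<\ldots
\label{finite}
\end{equation}
in which the sequence $c_{1},c_{2},\ldots$ changes sign at most $n$ times. The
number of terms is arbitrary. We denote by $S_{n}$ the set of these sums and of
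their limits, for uniform convergence on compact subsets of $r>0$. It contains
(\ref{Laplace}) whenever the $\mu$ axis can be cut into $n+1$ consecutive
intervals, possibly reduced to points, on each of which $\Gamma$ keeps one sign.
This is seen by approximating each integral by Riemann sums.

The first classes already cover many cases of interest. The class $S_{0}$
contains all purely attractive spectra, such as those produced by the exchange
of any number of ghost-free scalar and tensor fields, and all purely repulsive
ones. It also contains the perturbations $\delta\Phi\propto r^{-p}$ with
$p\geq-1$, for which $g\propto r^{-p-1}$, and the logarithmic one. The class
$S_{1}$ contains any pair of Yukawa terms, as in quadratic
gravity.\cite{Stelle78} The class $S_{2}$ contains any attractive spectrum
combined with one repulsive field.

\section{Long Range Limit}

A single Yukawa term gives a constant $g$ when its range tends to infinity. With
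$n+1$ terms, the same limit produces any polynomial $P$ of degree at most $n$.
Indeed, the function
\begin{equation}
e^{-\mu r}\,P\!\left(\frac{1-e^{-\mu r}}{\mu}\right) \label{limit}
\end{equation}
is a sum of at most $n+1$ exponentials and tends to $P(r)$ as $\mu\to0$. Hence
$P$ belongs to $S_{n}$. We now show that no element of $S_{n}$ extrapolates
worse than these polynomials.

Let $I_{0}<I_{1}<\ldots<I_{n}$ be disjoint compact intervals of distances,
possibly reduced to points. Let $\langle f\rangle_{i}$ be the average of a
function $f$ for an arbitrary probability measure on $I_{i}$. Let $P_{i}$ be the
polynomials of degree at most $n$ such that
$\langle P_{i}\rangle_{j}=\delta_{ij}$. The result is that every $g$ in $S_{n}$
obeys
\begin{equation}
\left|g(r)\right|\leq\sum_{i=0}^{n}\left|\langle g\rangle_{i}\right|
\left|P_{i}(r)\right|\qquad,\qquad r\geq\max I_{n}. \label{main}
\end{equation}

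The proof uses the Descartes rule of signs: a nonzero sum (\ref{finite}) has no
more real zeros than its coefficients have sign changes.\cite{Polya} Comparing
interpolants by changing one basis function at a time is a known
technique.\cite{Smith78,Borwein95,Erdelyi16} Here we apply it to whole blocks of
the spectrum, so that the number of terms drops out.

Both sides of (\ref{main}) pass to the limit, and it is enough to treat a finite
sum. Grouping consecutive terms of the same sign, we write
$g=\sum_{j=0}^{n}b_{j}F_{j}$. Each block $F_{j}$ is a sum of exponentials with
positive coefficients, and all values of $\mu$ in $F_{j}$ are smaller than those
in $F_{j+1}$. If there are fewer than $n+1$ blocks, we append exponentials with
larger $\mu$ and $b_{j}=0$. We then form the list
\begin{equation}
\left(H_{0},\ldots,H_{2n+1}\right)=
\left(r^{n},\ldots,r,1,F_{0},\ldots,F_{n}\right),
\end{equation}
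which has two properties.

(i) Each $H_{s}$ is positive and $H_{s+1}/H_{s}\to0$ as $r\to\infty$. The sign
of a linear combination at large $r$ is thus that of its first nonzero
coefficient.

(ii) A nontrivial combination of $L$ consecutive members, the last one having an
index at least $n$, has at most $L-1$ zeros. To see this, suppose that these
members are the $p$ powers $r^{p-1},\ldots,1$ followed by $L-p$ blocks. If the
blocks have zero coefficients, the combination is a polynomial of degree less
than $L$. Otherwise, its $p$-th derivative is a nonzero sum of exponentials with
at most $L-p-1$ sign changes. It has at most $L-p-1$ zeros, and the Rolle
theorem gives the claim.

For $s=0,\ldots,n+1$, let $V_{s}$ be the space spanned by
$H_{s},\ldots,H_{s+n}$. Then $V_{0}$ consists of the polynomials of degree at
most $n$, while $V_{n+1}$ contains $g$. A continuous function with
$\langle f\rangle_{i}=0$ vanishes somewhere in $I_{i}$. By (ii), the only
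element of $V_{s}$ with $n+1$ vanishing averages is zero. An element of $V_{s}$
therefore exists and is unique for any prescribed averages, which justifies in
particular the definition of $P_{i}$. Given positive numbers $\varepsilon_{i}$,
we define $f_{s}$ in $V_{s}$ by
\begin{equation}
\langle f_{s}\rangle_{i}=(-1)^{n-i}\varepsilon_{i}\qquad,\qquad i=0,\ldots,n.
\end{equation}

This function takes the sign $(-1)^{n-i}$ at some point $x_{i}$ of $I_{i}$, and
thus has $n$ zeros between $x_{0}$ and $x_{n}$. By (ii) it has no other zero, so
that it is positive for $r\geq x_{n}$. Its coefficient on $H_{s}$ cannot vanish,
because a nontrivial combination of the $n$ remaining members has fewer than $n$
zeros. By (i) this coefficient is positive.

Consider now the difference $f_{s}-f_{s+1}$ for $s\leq n$. It is a combination
of $n+2$ consecutive members, with the same coefficient on $H_{s}$ as $f_{s}$,
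and is therefore positive at large $r$. Its averages all vanish, so that it has
a zero in each $I_{i}$. By (ii) it has no other zero, and it is nonnegative
beyond $I_{n}$. We have obtained
\begin{equation}
0<f_{n+1}(r)\leq f_{n}(r)\leq\ldots\leq f_{0}(r)\qquad,\qquad r\geq\max I_{n}.
\label{chain}
\end{equation}
Let $K_{i}$ be the basis of $V_{n+1}$ with
$\langle K_{i}\rangle_{j}=\delta_{ij}$. The functions $f_{s}$ are linear in the
$\varepsilon_{i}$. Letting all of these but one tend to zero in (\ref{chain})
gives
\begin{equation}
0\leq(-1)^{n-i}K_{i}(r)\leq(-1)^{n-i}P_{i}(r).
\end{equation}
Since $g=\sum_{i}\langle g\rangle_{i}K_{i}$, this proves (\ref{main}).

The inequality also solves the problem where $N>n$ averages, on disjoint
intervals, are known to satisfy $|\langle g\rangle_{i}|\leq\varepsilon_{i}$. At
any distance beyond the last interval, the largest value compatible with these
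data is exactly
\begin{equation}
\max_{g\in S_{n}}\left|g(r)\right|=
\min_{\mathcal{J}}\sum_{i\in\mathcal{J}}\varepsilon_{i}
\left|P_{i}^{\mathcal{J}}(r)\right|. \label{optimal}
\end{equation}
Here $\mathcal{J}$ runs over the choices of $n+1$ intervals, and
$P_{i}^{\mathcal{J}}$ are the associated polynomials. Equation (\ref{main})
shows that the left hand side does not exceed the right hand one. For the
converse, we maximize $P(r)$ over the polynomials of degree at most $n$ obeying
the $N$ constraints. By linear programming duality, this maximum is the minimum
of $\sum_{i}\varepsilon_{i}|y_{i}|$ over the coefficients $y_{i}$ for which
$P(r)=\sum_{i}y_{i}\langle P\rangle_{i}$ holds for all such polynomials. There
are $n+1$ linear conditions, so that the minimum is reached with at most $n+1$
nonzero $y_{i}$. These are then the $P_{i}^{\mathcal{J}}(r)$ for some
$\mathcal{J}$, which proves (\ref{optimal}). According to (\ref{limit}), the
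maximum is approached with only $n+1$ Yukawa terms.

For $n\geq N$, on the contrary, there is no bound. Any $N+1$ exponentials have a
nontrivial combination with $N$ vanishing averages. It has one zero in each
interval and, by the Descartes rule, no other. Its multiples satisfy all the
constraints and are arbitrarily large at any point outside the intervals.

\section{Planetary Tests}

We now show that a precession test measures an average of $g$. Consider a planet
with angular momentum $h$ and energy $E$ per unit mass, moving between the
distances $q=a(1-e)$ and $Q=a(1+e)$. In terms of $u=1/r$ and of the azimuthal
angle $\varphi$, its orbit obeys
\begin{equation}
\left(\frac{du}{d\varphi}\right)^{2}=W(u)\equiv
\frac{2\left(E-c^{2}\Phi\right)}{h^{2}}-u^{2}\qquad,\qquad
\frac{d^{2}W}{du^{2}}=-2\left(1-\frac{2r^{3}g}{h^{2}}\right).
\end{equation}
The second relation follows from $c^{2}d\Phi/du=r^{2}A$ and (\ref{defg}). As $W$
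vanishes at $u_{-}=1/Q$ and $u_{+}=1/q$, two integrations give
\begin{equation}
W(u)=(u-u_{-})(u_{+}-u)\left(1-D(u)\right)\quad,\quad
D(u)=\frac{2}{h^{2}}\int_{u_{-}}^{u_{+}}T_{u}(v)\,\frac{g(1/v)}{v^{3}}\,dv.
\label{defD}
\end{equation}
The kernel $T_{u}$ is the triangular probability density on $[u_{-},u_{+}]$ with
its peak at $u$. We set $b=(u_{+}-u_{-})/2$ and $u=u_{-}+b(1+\cos\theta)$, a
reduction to fixed end points familiar in the theory of apsidal
angles.\cite{Castelli14} The advance of the perihelion per radial period is then
exactly
\begin{equation}
\delta\varphi=2\int_{0}^{\pi}\left(\frac{1}{\sqrt{1-D}}-1\right)d\theta.
\label{exact}
\end{equation}

At first order, $\delta\varphi$ is the integral of $D$ over $\theta$. Writing
$v=u_{-}+b(1+\cos\psi)$, we have
\begin{equation}
b\int_{0}^{\pi}T_{u}(v)\,d\theta=
\int_{0}^{\psi}\frac{1+\cos\psi}{1+\cos\theta}\,d\theta+
\int_{\psi}^{\pi}\frac{1-\cos\psi}{1-\cos\theta}\,d\theta=2\sin\psi.
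\end{equation}
We insert this in (\ref{defD}) and return to the variable $r=1/v$, with
$b\sin\psi=\sqrt{(Q-r)(r-q)}/(r\sqrt{qQ})$ and $b=ae/(qQ)$. The powers of $r$
cancel and leave the identity
\begin{equation}
\int_{0}^{\pi}D\,d\theta=\frac{2\pi(qQ)^{3/2}}{h^{2}}\langle g\rangle
\quad,\quad
\langle g\rangle\equiv\frac{2}{\pi a^{2}e^{2}}
\int_{q}^{Q}g(r)\sqrt{(Q-r)(r-q)}\,dr. \label{semicircle}
\end{equation}
It is therefore convenient to express the precession as an acceleration
\begin{equation}
\gamma\equiv\frac{h^{2}\,\delta\varphi}{2\pi(qQ)^{3/2}}
\simeq\frac{\omega a}{\sqrt{1-e^{2}}}\,\dot{\varpi}. \label{gamma}
\end{equation}
The second form uses the observed Keplerian value of $h$, with $\omega$ the
orbital frequency and $\dot{\varpi}$ the anomalous precession rate. At first
order $\gamma=\langle g\rangle$, which is equivalent to the formula of Adkins
and McDonnell.\cite{Adkins07} The weight in (\ref{semicircle}) is a probability
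density, and the intervals $[q,Q]$ of the planets are disjoint. Equation
(\ref{optimal}) thus gives the optimal first order bound.

As the amplitudes are unrestricted, a small precession might also result from a
cancellation between large contributions, for which the first order is not
reliable. This possibility is covered by the following exact statement. If
$|\delta\varphi|<2\pi$, there is a distance $\rho$ in $[q,Q]$ where
\begin{equation}
\left|g(\rho)\right|\leq(1+\eta)\left|\gamma\right|\qquad,\qquad
\eta\equiv\frac{Q^{3}}{q^{3}}
\left[\left(1-\frac{|\delta\varphi|}{2\pi}\right)^{-2}-1\right]. \label{node}
\end{equation}
This is obvious if $g$ vanishes on the orbit. Otherwise $g$ keeps one sign, and
we call $g_{0}$ the minimum of $|g|$. For $g>0$, the inequality
$(1-D)^{-1/2}-1\geq D/2$ gives $\gamma\geq\langle g\rangle\geq g_{0}$. For $g<0$
we have $D\leq-D_{0}$, where $D_{0}$ is (\ref{defD}) evaluated for the constant
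$g_{0}$. Hence
\begin{equation}
\left|\delta\varphi\right|\geq
2\int_{0}^{\pi}\left(1-\frac{1}{\sqrt{1+D_{0}}}\right)d\theta\qquad,\qquad
\frac{2g_{0}q^{3}}{h^{2}}\leq D_{0}\leq\frac{2g_{0}Q^{3}}{h^{2}}.
\end{equation}
Inserting the lower limit on $D_{0}$ shows that
$2g_{0}q^{3}/h^{2}\leq\eta\,q^{3}/Q^{3}$, and the upper limit then gives
$D_{0}\leq\eta$. The integrand is at least $D_{0}/(2+2D_{0})$, and thus at least
$D_{0}/(2+2\eta)$. Using (\ref{semicircle}) we find
$|\gamma|\geq g_{0}/(1+\eta)$, which completes the proof of (\ref{node}).

We finally choose $n+1$ planets, with limits
$(1+\eta_{i})|\gamma_{i}|\leq\varepsilon_{i}$, and apply (\ref{main}) to the
values of $g$ at the points $\rho_{i}$. The $P_{i}$ are then the Lagrange
polynomials $\prod_{j\neq i}(r-\rho_{j})/(\rho_{i}-\rho_{j})$. Denoting by
$d_{ij}$ the width of the gap between $[q_{i},Q_{i}]$ and $[q_{j},Q_{j}]$, we
obtain
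\begin{equation}
\left|g(r)\right|\leq B_{n}(r)\equiv\sum_{i=0}^{n}\varepsilon_{i}
\prod_{j\neq i}\frac{r-q_{j}}{d_{ij}}\qquad,\qquad
\left|\delta A(r)\right|\leq\frac{2}{r^{2}}\int_{r_{0}}^{r}s\,B_{n}(s)\,ds.
\label{bound}
\end{equation}
These bounds hold for all $g$ in $S_{n}$ and $r\geq r_{0}$, with $r_{0}$ at or
beyond the aphelion of the outermost chosen planet. They involve no expansion in
the eccentricities or in the strength of the perturbation.

\section{Discussion}

We use the supplementary precessions of Pitjeva and Pitjev,\cite{Pitjeva13}
which are given for six planets in the same ephemeris. Table~\ref{tabData} shows
the limits $\varepsilon_{i}$ deduced from (\ref{gamma}), with $|\dot{\varpi}|$
replaced by the modulus of the estimate plus three standard deviations. They are
rounded upwards, which absorbs the corrections $\eta_{i}<10^{-7}$. For Gaussian
errors, any four of these limits hold together with a probability above 98\%,
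whatever their correlations.

\begin{table}
\caption{Mean orbital elements, supplementary precessions\cite{Pitjeva13} and
resulting limits. Distances are in AU, with $q$ and $Q$ rounded outwards.}
\label{tabData}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $a$ & $e$ & $q$ & $Q$ & $\dot{\varpi}$ (mas/century)
 & $\varepsilon$ ($10^{-15}\,{\rm m\,s^{-2}}$)\\
\hline
Mercury & 0.3871 & 0.2056 & 0.307 & 0.467 & $-2.0\pm3.0$ & 830\\
Venus & 0.7233 & 0.0068 & 0.718 & 0.729 & $2.6\pm1.6$ & 400\\
Earth & 1.0000 & 0.0167 & 0.983 & 1.017 & $0.19\pm0.19$ & 35\\
Mars & 1.5237 & 0.0934 & 1.381 & 1.667 & $-0.020\pm0.037$ & 4.9\\
Jupiter & 5.2029 & 0.0484 & 4.95 & 5.46 & $58.7\pm28.3$ & 2900\\
Saturn & 9.5367 & 0.0539 & 9.02 & 10.06 & $-0.32\pm0.47$ & 26\\
\end{tabular}
\end{ruledtabular}
\end{table}

We take Mars for $n=0$, and add successively Saturn, the Earth and Jupiter for
$n=1,2,3$. With $r$ in AU and accelerations in $10^{-15}\,{\rm m\,s^{-2}}$,
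Eq.~(\ref{bound}) reads
\begin{eqnarray}
&&B_{0}=4.9\quad,\quad B_{1}\simeq4.203\,r-10.89\quad,\quad
B_{2}\simeq14.29\,r^{2}-144.3\,r+166.5,\nonumber\\
&&B_{3}\simeq66.83\,r^{3}-774.3\,r^{2}+1661\,r-986.
\end{eqnarray}
The optimal first order bounds are the polynomials whose averages on the same
planets are $\pm\varepsilon_{i}$ with alternating signs. From
$\langle r\rangle=a$, $\langle r^{2}\rangle=a^{2}(1+e^{2}/4)$ and
$\langle r^{3}\rangle=a^{3}(1+3e^{2}/4)$, we find
\begin{eqnarray}
&&B_{0}^{*}=4.9\quad,\quad B_{1}^{*}\simeq3.856\,r-10.78\quad,\quad
B_{2}^{*}\simeq9.3787\,r^{2}-99.947\,r+125.57,\nonumber\\
&&B_{3}^{*}\simeq45.526\,r^{3}-558.81\,r^{2}+1269.20\,r-790.89.
\end{eqnarray}
They also satisfy the limits set by the remaining planets, and therefore realize
(\ref{optimal}) for all six. They give $|D|<10^{-7}$ on every orbit, so that the
first order is accurate for them. As Table~\ref{tabBounds} shows, the exact
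bounds on $g$ cannot be lowered by more than a factor 1.7 at these distances
with these data.

\begin{table}
\caption{Bounds in ${\rm m\,s^{-2}}$ for spectra with at most $n$ sign changes.
The bounds on $\delta A$ are for $r_{0}=10.06$~AU. The one for $n=0$ holds for
any $r_{0}$ beyond the aphelion of Mars.}
\label{tabBounds}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $r$ (AU) & $n=0$ & $n=1$ & $n=2$ & $n=3$\\
\hline
$|g|$, exact bound & 20 & $4.9\times10^{-15}$ & $7.4\times10^{-14}$
 & $3.0\times10^{-12}$ & $2.6\times10^{-10}$\\
 & 40 & $4.9\times10^{-15}$ & $1.6\times10^{-13}$
 & $1.8\times10^{-11}$ & $3.2\times10^{-9}$\\
 & 70 & $4.9\times10^{-15}$ & $2.9\times10^{-13}$
 & $6.1\times10^{-11}$ & $2.0\times10^{-8}$\\
\hline
$|g|$, first order optimum & 20 & $4.9\times10^{-15}$ & $6.6\times10^{-14}$
 & $1.9\times10^{-12}$ & $1.7\times10^{-10}$\\
 & 40 & $4.9\times10^{-15}$ & $1.4\times10^{-13}$
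 & $1.1\times10^{-11}$ & $2.1\times10^{-9}$\\
 & 70 & $4.9\times10^{-15}$ & $2.6\times10^{-13}$
 & $3.9\times10^{-11}$ & $1.3\times10^{-8}$\\
\hline
$|\delta A|$, exact bound & 20 & $4.9\times10^{-15}$ & $4.1\times10^{-14}$
 & $1.2\times10^{-12}$ & $8.1\times10^{-11}$\\
 & 40 & $4.9\times10^{-15}$ & $1.1\times10^{-13}$
 & $7.8\times10^{-12}$ & $1.2\times10^{-9}$\\
 & 70 & $4.9\times10^{-15}$ & $1.9\times10^{-13}$
 & $2.9\times10^{-11}$ & $7.4\times10^{-9}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The calibration at Saturn matters only for $\delta A$. The solar mass fitted
from Saturn alone differs from the global one by
$(-0.27\pm15.16)\times10^{-10}$ in relative value.\cite{Pitjev13} Referring
$\delta A$ to the global mass would thus add a term which we estimate at less
than $7\times10^{-14}\,(20\,{\rm AU}/r)^{2}\,{\rm m\,s^{-2}}$.

Sign changes at short ranges need not be counted. Terms with $\lambda<0.02$~AU
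and $\sum|\alpha|\leq1$ contribute less than $10^{-20}\,{\rm m\,s^{-2}}$ to $g$
from the perihelion of the Earth outwards, as follows from (\ref{Laplace}).
Applying (\ref{bound}) to the rest of the spectrum then leaves the table
unchanged.

For $n=0$, the bound is 60 times lower than that of Reynaud and
Jaekel.\cite{Reynaud05} This factor comes from the data. What is new is that the
bound holds for every spectrum of one sign, and that even $n=1$ stays below
their value out to 70~AU. The Pioneer benchmark, which they excluded for one
term, exceeds $B_{3}$ at 20~AU. It is thus excluded by the same kind of data for
any four terms, and for any spectrum with at most three sign changes.

For $n=0,1,2$, our bounds at 20~AU are about 3000, 200 and 5 times lower than
three times the realistic uncertainty for Uranus. They also stay below the
sensitivity of trans-Neptunian objects out to 70~AU. For $n\geq3$, the direct
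tests remain better.

The same method applies in the asteroid belt. The Gaia
analysis\cite{Perivolaropoulos26} measures the fractional excess
$-r^{2}\delta A/GM$ at 2.7~AU, minus the mean of its values at 2.3 and 3.1~AU.
It limits this contrast to $7.45\times10^{-10}$ at 95\% confidence, and finds
precessions more constraining for the particular Yukawa and power laws it
considers. By (\ref{defg}), the contrast is at most
$(GM)^{-1}\int s|g|\,ds$ taken between 2.3 and 3.1~AU. Equation (\ref{bound})
then gives $1.8\times10^{-12}$ for the whole class $S_{0}$ using Mars, and
$7.1\times10^{-11}$ for the whole class $S_{1}$ using the Earth and Mars.

These results have definite limits. They do not improve the figure obtained for
a massive graviton from the Bayesian fit,\cite{Mariani23} which concerns one
particular law. The likelihood criterion of the same work corresponds to
$6\times10^{-15}\,{\rm m\,s^{-2}}$, close to $B_{0}$. Screened, oscillating and
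composition dependent forces are outside our hypotheses. The numerical values
also assume that the published precessions bound the secular effect of the new
force, although a fit including this force could absorb part of it in other
parameters.\cite{Fienga24} The bounds are linear in the $\varepsilon_{i}$ and
easily updated. Multiplying the limit for Saturn by ten, as the most cautious
criterion of Ref.~\onlinecite{Fienga16} would suggest, does not affect $B_{0}$.
It multiplies $B_{1}$ by less than ten, and the tabulated $B_{2}$ and $B_{3}$ by
less than 1.5.

In summary, the number of sign changes in the spectrum determines how far
planetary precessions can be extrapolated, and the number of fields or their
ranges play no further role. This gives a target for deep space
tests.\cite{Buscaino15} Within our hypotheses, a measured value of $|g|$ above
$B_{n}$ would establish at least $n+1$ sign changes, and therefore at least
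$n+2$ Yukawa terms. An anomaly of $10^{-12}\,{\rm m\,s^{-2}}$ between Saturn and
70~AU would already require three of them, with alternating signs.

\end{document}
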